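\documentclass[10pt,letterpaper]{article}

\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bin}{b_{\mathrm{in}}}
\newcommand{\bout}{b_{\mathrm{out}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{Eigenvalue Asymptotics in High-Contrast Media:\\ A Short Variational Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We consider a bounded acoustic cavity with a bubble of size $\vep$ whose density and bulk modulus vanish with $\vep$. Diao, Li, Sini and Zhai showed that, in each bounded frequency window, the spectrum consists of clusters near the Dirichlet frequencies of the cavity and of one eigenfrequency near the Minnaert frequency. The errors are $O(\vep)$ in three dimensions and $O(|\ln\vep|^{-1})$ in two. Their proof uses two systems of integral equations and Gohberg--Sigal theory.

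\noindent We derive the whole theorem, with the same rates and multiplicities, from the max--min principle. Splitting off the capacitary potential of the bubble decouples the problem up to one cross term. Young's inequality for this term gives the Minnaert branch with one choice of weights, and the Dirichlet clusters when the weights are exchanged.
\end{abstract}

\section{Introduction and statement of the results}

A small gas bubble in a liquid resonates with sound whose wavelength far exceeds its diameter, as Minnaert observed \cite{Minnaert}. In an unbounded liquid this effect is described by a complex scattering resonance, which has been analysed for general shapes in \cite{AFGLZ,LS,MPS}. In a bounded cavity it appears instead as a real eigenfrequency among those of the cavity. The asymptotics of the resulting spectrum were obtained by Diao, Li, Sini and Zhai \cite{DLSZ}. The purpose of this paper is to give an elementary proof of their theorem.

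The setting is that of \cite{DLSZ}. Let $d\in\{2,3\}$, let $\Omega\Subset D\subset\R^d$ be bounded connected domains of class $C^2$, and let $y_0\in D$. The bubble occupies $\Omega_\vep:=y_0+\vep(\Omega-y_0)$, where $0<\vep\ll1$. The contrast $\tau$ and the rate $\eta$ are
\begin{align*}
\tau=\tau_\vep^{(d)}:=\begin{cases}\vep^2,&d=3,\\ \vep^2|\ln\vep|,&d=2,\end{cases}
\qquad
\eta=\eta_d(\vep):=\begin{cases}\vep,&d=3,\\ |\ln\vep|^{-1},&d=2.\end{cases}
\end{align*}
Given positive constants $\rho_0,\rho_1,k_0,k_1$, the density and the bulk modulus are
\begin{align*}
(\rho_\vep,k_\vep):=\begin{cases}(\rho_0,k_0)&\text{in }D\setminus\overline{\Omega_\vep},\\ (\rho_1\tau,k_1\tau)&\text{in }\Omega_\vep,\end{cases}
\end{align*}
and the sound speeds are $c_i:=\sqrt{k_i/\rho_i}$. A number $z>0$ is an eigenfrequency if there is a nonzero $u\in H_0^1(D)$ with
\begin{equation}\label{eq:problem}
\begin{aligned}
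&\Delta u+z^2c_0^{-2}u=0\quad\text{in }D\setminus\overline{\Omega_\vep},\qquad
\Delta u+z^2c_1^{-2}u=0\quad\text{in }\Omega_\vep,\\
&u^+=u^-,\qquad \partial_\nu u^+=\frac{\rho_0}{\rho_1\tau}\,\partial_\nu u^-\quad\text{on }\partial\Omega_\vep,
\end{aligned}
\end{equation}
where $+$ and $-$ mark exterior and interior traces. We write $\Sigma_\vep^{(d)}$ for the eigenfrequencies, repeated according to algebraic multiplicity.

Two limiting objects enter the statement. The first is the set $\Lambda_D$ of those $z>0$ for which $z^2c_0^{-2}$ is a Dirichlet eigenvalue of $-\Delta$ in $D$; the multiplicity of that eigenvalue is denoted by $m_D(z)$. The second is the Minnaert frequency
\begin{align}\label{eq:minnaert}
\omega_M=\omega_M^{(d)}:=\left(\frac{\kappa_d\,k_1}{|\Omega|\rho_0}\right)^{1/2},\qquad
\kappa_2:=2\pi,\qquad \kappa_3:=\mathcal C_\Omega=\int_\Gamma (S_\Gamma^0)^{-1}1\,d\sigma .
\end{align}
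Here $\Gamma=\partial\Omega$, and $S_\Gamma^0$ is the single-layer operator on $\Gamma$ with kernel $(4\pi|x-y|)^{-1}$, so that $\mathcal C_\Omega$ is the capacitance of $\Omega$. As in \cite{DLSZ}, we suppose that
\begin{align}\label{eq:assump}
\omega_M\notin\Lambda_D .
\end{align}

\begin{theorem}[{Finite-window eigenvalue asymptotics, \cite[Theorem 1.1]{DLSZ}}]\label{thm:main}
Let $d\in\{2,3\}$ and assume \eqref{eq:assump}. Let $I\Subset(0,\infty)$ be an open interval with no endpoint in $\Lambda_D\cup\{\omega_M\}$. There are $C,\delta>0$, independent of $\vep$, such that the following holds for all sufficiently small $\vep$.
\begin{enumerate}[(a)]
\item\label{a1} If $\omega_M\in I$, then $(\omega_M-\delta,\omega_M+\delta)$ lies in $I\setminus\Lambda_D$ and contains exactly one element $\lambda_{M,\vep}^{(d)}$ of $\Sigma_\vep^{(d)}$. It satisfies
\begin{align*}
\bigl|\lambda_{M,\vep}^{(d)}-\omega_M\bigr|\le C\eta_d(\vep).
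\end{align*}
\item\label{a2} For each $z_0\in I\cap\Lambda_D$, the interval $(z_0-\delta,z_0+\delta)$ contains exactly $m_D(z_0)$ elements $z$ of $\Sigma_\vep^{(d)}$. Each of them satisfies
\begin{align*}
|z-z_0|\le C\eta_d(\vep).
\end{align*}
These clusters, together with the eigenfrequency in \eqref{a1} when $\omega_M\in I$, exhaust $\Sigma_\vep^{(d)}\cap I$.
\end{enumerate}
\end{theorem}

\begin{remark}[Role of the scaling]
In both dimensions $\vep^d/\tau=\eta$. The weight $\int_{\Omega_\vep}k_\vep^{-1}\,dx$ of the bubble is therefore $|\Omega|\eta/k_1$, while its capacity in $D$ is $\kappa_d\eta$ to leading order. Formula \eqref{eq:minnaert} says that $\rho_0\omega_M^2$ is the limiting ratio of capacity to weight.
\end{remark}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{DLSZ}. It treats \eqref{a1} and \eqref{a2} through two different Lippmann--Schwinger systems. It requires low-frequency expansions of layer potentials in each dimension, uniform bounds for Schur complements, a local factorization of an analytic operator function, and the generalized Rouch\'e theorem. None of these is needed below.

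Our argument draws on two lines of earlier work. The first concerns domains with small holes, where the displacement of the Dirichlet eigenvalues is controlled by a capacity \cite{BC,Courtois,Flucher,RT}. From it we take the device of correcting an eigenfunction by means of the capacitary potential, which we use in Lemma \ref{le:blocks}.

The second concerns variational treatments of small resonators. Schweizer \cite{Schweizer} and Cardone and Khrabustovskyi \cite{CK} showed that small Helmholtz resonators add finitely many points to the limiting Dirichlet spectrum; in \cite{CK} these points are ratios of capacity to volume. Large families of heavy rigid inclusions were studied by Rybalko \cite{Rybalko}. For Minnaert scattering resonances, Feppon and Ammari \cite{FA} introduced a variational reduction based on the Dirichlet-to-Neumann map, and Diao, Li and Sini \cite{DLS} applied it to a shrinking bubble near an interface in $\R^3$. That reduction leads to a scalar equation which is nonlinear in the frequency. We share with it the idea of separating the mode that is constant on the bubble, but our splitting does not depend on the frequency and there is no characteristic equation to solve.

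The proof runs as follows. We write $u=v+tw$, where $w$ is the capacitary potential of $\Omega_\vep$ in $D$ and $v$ is orthogonal to $w$ in energy. The Rayleigh quotient of $w$ gives $\omega_M$, and the functions $v$ give $\Lambda_D$, in both cases up to $O(\eta)$. The two parts are coupled by a term of relative size $O(\eta^{1/2})$. By Young's inequality, this term can be replaced by an error $\alpha$ on $v$ and an error $\beta$ on $w$, for any $\alpha,\beta>0$ whose product is a fixed multiple of $\eta$. Keeping $\alpha$ constant proves \eqref{a1}, and keeping $\beta$ constant proves \eqref{a2}. This last step is a version of the known fact that an off-diagonal perturbation moves separated eigenvalues only to second order; see \cite{LiLi,Mathias} for Hermitian matrices.

Section \ref{sec:notation} fixes the notation and states the textbook facts that we use. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. For numerical experiments we refer to \cite[Section 4]{DLSZ}.

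\section{Notation and quadratic forms}\label{sec:notation}

All functions are real-valued. We write $H:=H_0^1(D)$, and we denote the norm and inner product of $L^2(D)$ by $\|\cdot\|$ and $(\cdot,\cdot)$. Constants $C$, and those implied by $O(\cdot)$, do not depend on $\vep$. We take $\vep$ so small that
\begin{align}\label{eq:scales}
\vep^2\le\tau\le\eta=\vep^d/\tau,\qquad \rho_1\tau\le\rho_0 .
\end{align}
Fix $y_1\in\Omega$, let $r(x)$ be the distance from $x$ to the point $y_0+\vep(y_1-y_0)$ of $\Omega_\vep$, and put $B_\ell:=\{r<\ell\}$. There is $R>1$ such that, for all small $\vep$,
\begin{align}\label{eq:balls}
B_{\vep/R}\Subset\Omega_\vep\Subset B_{R\vep}\Subset B_{1/R}\Subset D\Subset B_R .
\end{align}

On $H$ we define the forms
\begin{align*}
a(u,v)&:=\int_D\rho_\vep^{-1}\nabla u\cdot\nabla v\,dx,& b(u,v)&:=\int_Dk_\vep^{-1}uv\,dx,\\
a_0(u,v)&:=\rho_0^{-1}(\nabla u,\nabla v),& b_0(u,v)&:=k_0^{-1}(u,v),
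\end{align*}
and we abbreviate $a(u):=a(u,u)$, and so on. Let $\bin$ and $\bout$ be the contributions of $\Omega_\vep$ and $D\setminus\Omega_\vep$ to $b$. By \eqref{eq:scales} and the Poincar\'e inequality in $D$,
\begin{align}\label{eq:order}
a_0(u)\le a(u),\qquad \bout(u)\le b_0(u)\le Ca(u).
\end{align}

The weak form of \eqref{eq:problem}, which is used for the computations in \cite{DLSZ}, is $a(u,v)=z^2b(u,v)$ for all $v\in H$. Define $T$ by $a(Tu,v)=b(u,v)$, so that the problem reads $Tu=z^{-2}u$. On the Hilbert space $(H,a)$ the operator $T$ is positive and self-adjoint, and it is compact by Rellich's theorem. In particular, algebraic and geometric multiplicities agree. We enumerate $\Sigma_\vep^{(d)}$ and $\Lambda_D$, with multiplicities, as
\begin{align*}
z_1\le z_2\le\cdots\qquad\text{and}\qquad\zeta_1\le\zeta_2\le\cdots,
\end{align*}
respectively. Besides the maximum principle, we use the following three standard facts.

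\medskip
\noindent\textbf{Max--min principle.} For a quadratic form $q$ on a closed subspace $X$ of $H$, put
\begin{align*}
\mu_j(q,a;X):=\sup_{E\subset X,\ \dim E=j}\ \min_{u\in E\setminus\{0\}}\frac{q(u)}{a(u)} .
\end{align*}
If $q$ is bounded and is diagonal in an $a$-orthonormal basis of $X$, with entries $q_1\ge q_2\ge\cdots$, then $\mu_j(q,a;X)=q_j$. Thus $z_j^{-2}=\mu_j(b,a;H)$, and likewise $\zeta_j^{-2}=\mu_j(b_0,a_0;H)$.

\medskip
\noindent\textbf{Extension.} Let $v\in H^1(\Omega_\vep)$ have mean value $\bar v$ over $\Omega_\vep$. Then there is $g\in H_0^1(B_{R\vep})\subset H$ with
\begin{align}\label{eq:ext}
g=v-\bar v\ \text{ in }\Omega_\vep,\qquad
\vep^{-2}\|g\|^2+\|\nabla g\|^2\le C\|\nabla v\|_{L^2(\Omega_\vep)}^2 .
\end{align}
After rescaling to the fixed connected domain $\Omega$, this is the Sobolev extension theorem \cite[Theorem 7.25]{GT} combined with the Poincar\'e inequality for functions of mean zero.

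\medskip
\noindent\textbf{Bounded eigenfunctions.} The Dirichlet eigenfunctions of $-\Delta$ in a bounded domain belong to $L^\infty$; see \cite[Theorem 8.15]{GT}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Both statements follow from one comparison estimate, Lemma \ref{le:compare}. We establish it and deduce statement \eqref{a1} in Section \ref{sec:p1}. Statement \eqref{a2} is deduced in Section \ref{sec:p2}.

\subsection{Proof of statement (\ref{a1}) in Theorem \ref{thm:main}}\label{sec:p1}

Let $w$ be the capacitary potential of $\Omega_\vep$ in $D$, that is, the minimizer of $\|\nabla f\|^2$ among all $f\in H$ with $f=1$ in $\Omega_\vep$. Truncation shows that $0\le w\le1$, and the Euler--Lagrange equation is
\begin{align}\label{eq:EL}
(\nabla w,\nabla f)=0\qquad\text{for all }f\in H\text{ with }f=0\text{ in }\Omega_\vep .
\end{align}
Since $\nabla w=0$ in $\Omega_\vep$, we have $a(w,\cdot)=a_0(w,\cdot)$. Hence the decomposition
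\begin{align}\label{eq:split}
H=V\oplus\R w,\qquad V:=\{v\in H:(\nabla w,\nabla v)=0\},
\end{align}
is $a$-orthogonal. The first two lemmas estimate its two components.

\begin{lemma}\label{le:w}
We have $\|w\|\le C\eta$ and $\|\nabla w\|^2=\kappa_d\,\eta\,(1+O(\eta))$.
\end{lemma}

\begin{proof}
Let $\psi:=R/r$ if $d=3$, and $\psi:=\ln(R/r)$ if $d=2$. The function $\eta\psi$ is harmonic where $r>0$, is positive on $\overline D$, and is at least $1$ on $B_{R\vep}$. As $w$ is harmonic in $D\setminus\overline{\Omega_\vep}$, the maximum principle gives $w\le\eta\psi$. Thus $\|w\|\le\eta\|\psi\|_{L^2(B_R)}=C\eta$. It remains to estimate the capacity $\|\nabla w\|^2$.

\medskip
\noindent\textbf{Case 1: Three-dimensional case.}
Let $W$ be the single-layer potential with density $\varphi:=(S_\Gamma^0)^{-1}1$. It equals $1$ in $\Omega$, is harmonic outside $\overline\Omega$, and decays at infinity. Green's formula gives $\int_{\R^3}\nabla W\cdot\nabla f\,dx=\int_\Gamma\varphi f\,d\sigma=\mathcal C_\Omega$, both for $f=W$ and for every compactly supported $f\in H^1(\R^3)$ equal to $1$ in $\Omega$. So the Dirichlet integral of $W$ is $\mathcal C_\Omega$, and by the Cauchy--Schwarz inequality that of any such $f$ is at least $\mathcal C_\Omega$. By scaling, $\|\nabla w\|^2\ge\vep\,\mathcal C_\Omega$.

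The function $W_\vep(x):=W(y_0+(x-y_0)/\vep)$ has Dirichlet integral $\vep\,\mathcal C_\Omega$, and $W_\vep\le R\vep/r$ by the maximum principle. Therefore $(W_\vep-R^2\vep)_+/(1-R^2\vep)$ vanishes outside $B_{1/R}$ and equals $1$ in $\Omega_\vep$. The minimality of $w$ yields $\|\nabla w\|^2\le\vep\,\mathcal C_\Omega(1-R^2\vep)^{-2}$.

\medskip
\noindent\textbf{Case 2: Two-dimensional case.}
The capacity of $B_\ell$ in $B_L$ is $2\pi/\ln(L/\ell)$. Capacity increases with the inner set and decreases with the outer one, so \eqref{eq:balls} gives
\[
\frac{2\pi}{|\ln\vep|+2\ln R}\le\|\nabla w\|^2\le\frac{2\pi}{|\ln\vep|-2\ln R}.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:V}
For every $v\in V$ we have $\bin(v)\le C\eta\,a(v)$.
\end{lemma}

\begin{proof}
Take $\bar v$ and $g$ from \eqref{eq:ext}. The function $v-g-\bar vw$ vanishes in $\Omega_\vep$. Inserting it in \eqref{eq:EL} and using $v\in V$, we obtain $\bar v\,\|\nabla w\|^2=-(\nabla w,\nabla g)$. Hence $|\bar v|\,\|\nabla w\|\le\|\nabla g\|$, and Lemma \ref{le:w} gives $\eta\bar v^2\le C\|\nabla g\|^2$. Since $v=g+\bar v$ in $\Omega_\vep$, it follows from \eqref{eq:scales} and \eqref{eq:ext} that
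\begin{align*}
\bin(v)\le\frac C\tau\bigl(\|g\|^2+\vep^d\bar v^2\bigr)
\le C\bigl(\vep^{-2}\|g\|^2+\eta\bar v^2\bigr)
\le C\|\nabla v\|_{L^2(\Omega_\vep)}^2\le C\tau\,a(v).
\end{align*}
As $\tau\le\eta$, the lemma follows.
\end{proof}

Next we find the spectrum of each component. By the spectral theorem for compact operators, $b$ is diagonal in an $a$-orthonormal basis $e_1,e_2,\dots$ of $V$, with positive entries $s_1\ge s_2\ge\cdots$ tending to $0$. Thus $s_j=\mu_j(b,a;V)$. We also put $s_M:=b(w)/a(w)$.

\begin{lemma}\label{le:blocks}
We have $s_M=\omega_M^{-2}+O(\eta)$, and $s_j=\zeta_j^{-2}+O(\eta)$ for each fixed $j$.
\end{lemma}

\begin{proof}
Lemma \ref{le:w} and \eqref{eq:scales} give
\begin{align}\label{eq:w}
a(w)=\frac{\kappa_d\,\eta}{\rho_0}\,(1+O(\eta)),\qquad
\bin(w)=\frac{|\Omega|\,\eta}{k_1},\qquad \bout(w)=O(\eta^2).
\end{align}
In view of \eqref{eq:minnaert}, this proves the first assertion.

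By \eqref{eq:order} and Lemma \ref{le:V}, we have $b(v)/a(v)\le b_0(v)/a_0(v)+C\eta$ for $v\in V\setminus\{0\}$. Since $V\subset H$, the max--min principle gives $s_j\le\zeta_j^{-2}+C\eta$.

For the opposite bound, let $E_j$ be the span of the first $j$ Dirichlet eigenfunctions of $D$, and let $\phi\in E_j$. Then $b_0(\phi)\ge\zeta_j^{-2}a_0(\phi)$ and $\|\phi\|_{L^\infty}\le C\|\phi\|$, where $C$ now depends on $j$. Put $h:=1-w$. The functions $h\phi$ and $h\phi^2$ belong to $H$ and vanish in $\Omega_\vep$. In particular $h\phi\in V$, by \eqref{eq:EL}. We integrate the classical identity of the ground state substitution,
\begin{align*}
|\nabla(h\phi)|^2=h^2|\nabla\phi|^2+\nabla h\cdot\nabla(h\phi^2).
\end{align*}
The last term has integral zero by \eqref{eq:EL}, and $0\le h\le1$. Hence $a(h\phi)=a_0(h\phi)\le a_0(\phi)$. On the other hand, Lemma \ref{le:w} gives
\begin{align*}
\|h\phi\|\ge\|\phi\|-\|w\|\,\|\phi\|_{L^\infty}\ge(1-C\eta)\|\phi\| ,
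\end{align*}
so that $b(h\phi)=b_0(h\phi)\ge(1-C\eta)^2b_0(\phi)$ for small $\vep$. Thus $hE_j$ is a $j$-dimensional subspace of $V$, and using it in the definition of $\mu_j(b,a;V)$ gives $s_j\ge(1-C\eta)^2\zeta_j^{-2}$.
\end{proof}

We now restore the coupling. Let $p\ge0$ be the number of indices $j$ with $\zeta_j<\omega_M$, and set
\begin{align*}
\theta:=\frac13\min_{j\ge1}\bigl|\zeta_j^{-2}-\omega_M^{-2}\bigr|,\qquad
j':=\begin{cases}j,&j\le p,\\ j+1,&j>p.\end{cases}
\end{align*}
Then $\theta>0$ by \eqref{eq:assump}, and $j'$ runs through all indices except $p+1$. By Lemma \ref{le:blocks}, for small $\vep$,
\begin{align}\label{eq:gap}
s_p\ge\omega_M^{-2}+2\theta,\qquad |s_M-\omega_M^{-2}|\le\theta,\qquad s_{p+1}\le\omega_M^{-2}-2\theta .
\end{align}
Here and below, the terms $s_1,\dots,s_p$ are absent if $p=0$.

\begin{lemma}\label{le:compare}
There is $K>0$, independent of $\vep$, with the following property. If $\vep$ is small and $\alpha,\beta\in(0,\theta]$ satisfy $\alpha\beta=K\eta$, then
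\begin{align*}
\bigl|z_{p+1}^{-2}-s_M\bigr|\le\beta,\qquad \bigl|z_{j'}^{-2}-s_j\bigr|\le\alpha\quad\text{for all }j\ge1 .
\end{align*}
\end{lemma}

\begin{proof}
Let $v\in V$. By \eqref{eq:order}, \eqref{eq:w} and Lemma \ref{le:V},
\begin{align*}
\bout(v)\le Ca(v),\qquad \bout(w)\le C\eta\,a(w),\qquad \bin(v)\le C\eta\,a(v),\qquad \bin(w)\le Ca(w).
\end{align*}
The Cauchy--Schwarz inequality, applied separately to $\bout$ and $\bin$, therefore gives a constant $K$ with $b(v,w)^2\le K\eta\,a(v)\,a(w)$. If $\alpha\beta=K\eta$ and $t\in\R$, Young's inequality yields
\begin{align*}
2|b(v,tw)|\le\alpha\,a(v)+\beta\,a(tw).
\end{align*}
Consequently
\begin{align}\label{eq:sandwich}
q_-\le b\le q_+\ \text{ on }H,\qquad
q_\pm(v+tw):=b(v)\pm\alpha\,a(v)+b(tw)\pm\beta\,a(tw).
\end{align}
By \eqref{eq:split}, the vectors $e_j$ and $w/\sqrt{a(w)}$ form an $a$-orthonormal basis of $H$. In this basis $q_\pm$ is diagonal, with entries $s_j\pm\alpha$ and $s_M\pm\beta$. Since $|\alpha-\beta|\le\theta$, \eqref{eq:gap} shows that, for either sign,
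\begin{align*}
s_1\pm\alpha\ \ge\ \cdots\ \ge\ s_p\pm\alpha\ \ge\ s_M\pm\beta\ \ge\ s_{p+1}\pm\alpha\ \ge\ \cdots .
\end{align*}
So $\mu_n(q_\pm,a;H)$ is the $n$-th term of this sequence. Finally, \eqref{eq:sandwich} implies $\mu_n(q_-,a;H)\le z_n^{-2}\le\mu_n(q_+,a;H)$ for every $n$, which is the assertion.
\end{proof}

\begin{proof}[Proof of statement \eqref{a1} in Theorem \ref{thm:main}]
For small $\vep$ we may apply Lemma \ref{le:compare} with
\begin{align*}
\alpha=\theta,\qquad\beta=K\eta/\theta .
\end{align*}
Together with Lemma \ref{le:blocks}, it gives $z_{p+1}^{-2}=\omega_M^{-2}+O(\eta)$. Hence, whether or not $\omega_M\in I$,
\begin{align}\label{eq:branch}
z_{p+1}=\omega_M+O(\eta).
\end{align}
Together with \eqref{eq:gap}, it gives $|z_{j'}^{-2}-\omega_M^{-2}|\ge\theta$ for all $j$. If $\omega_M\in I$, choose $\delta>0$ such that $J:=(\omega_M-\delta,\omega_M+\delta)\subset I$ and $|z^{-2}-\omega_M^{-2}|<\theta$ for $z\in J$. Then $J$ contains no $\zeta_j$ and no $z_{j'}$. By \eqref{eq:branch}, for small $\vep$ it contains $\lambda_{M,\vep}^{(d)}:=z_{p+1}$, which satisfies the required estimate. The same holds for any smaller fixed $\delta>0$.
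\end{proof}

\subsection{Proof of statement (\ref{a2}) in Theorem \ref{thm:main}}\label{sec:p2}

\begin{proof}[Proof of statement \eqref{a2} in Theorem \ref{thm:main}]
We exchange the two weights and apply Lemma \ref{le:compare} with
\begin{align*}
\alpha=K\eta/\theta,\qquad\beta=\theta .
\end{align*}
Together with Lemma \ref{le:blocks}, this gives
\begin{align}\label{eq:clusters}
z_{j'}=\zeta_j+O(\eta)\qquad\text{for each fixed }j .
\end{align}

Fix $N$ with $\zeta_N>\sup I$. For small $\vep$ we have $z_{j'}\ge z_{N'}>\sup I$ for all $j\ge N$. So only the finitely many eigenfrequencies $z_{p+1}$ and $z_{j'}$, $j<N$, can lie in $I$. By \eqref{eq:branch} and \eqref{eq:clusters}, they are within $C\eta$ of their limits $\omega_M$ and $\zeta_j$. None of these limits is an endpoint of $I$. Hence, for small $\vep$, such an eigenfrequency lies in $I$ exactly when its limit does.

Decrease $\delta$, if necessary, so that the intervals of radius $\delta$ about the distinct points of $I\cap(\Lambda_D\cup\{\omega_M\})$ are disjoint and contained in $I$. For small $\vep$, the interval about $z_0\in I\cap\Lambda_D$ then contains precisely those $z_{j'}$ for which $\zeta_j=z_0$. There are $m_D(z_0)$ of them, and each is within $C\eta$ of $z_0$. The only further eigenfrequency in $I$ is $z_{p+1}$, and it lies there exactly when $\omega_M\in I$. This completes the proof of Theorem \ref{thm:main}.
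\end{proof}

\begin{remark}[The hypotheses]
The smoothness of $\partial D$ was not used. For the weak formulation, the theorem therefore holds in every bounded domain $D$, including the square considered in \cite[Section 4.2]{DLSZ}. Moreover, neither Lemma \ref{le:blocks} nor \eqref{eq:sandwich} depends on \eqref{eq:assump}. If that assumption is dropped, one can take $\alpha=\beta=\sqrt{K\eta}$ in \eqref{eq:sandwich}, which shifts all diagonal entries equally. This gives $z_n=\omega_n+O(\eta^{1/2})$ for each $n$, where $\omega_1\le\omega_2\le\cdots$ is the sequence $(\zeta_j)$ with the term $\omega_M$ inserted.
\end{remark}

\end{document}
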